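\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kr}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\cyc}[1]{\underset{#1}{\mathfrak{S}}\,}
\newcommand{\hook}{\mathbin{\lrcorner}}

\begin{document}

\title{A short proof of the Cartan--Schouten theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C05; Secondary 53C25, 17D10}
\keywords{flat connections, skew-symmetric torsion, Malcev algebras}

\begin{abstract}
By a theorem of Cartan and Schouten, a complete, simply connected, irreducible
Riemannian manifold carrying a flat metric connection with non-zero
skew-symmetric torsion is a compact simple Lie group or a round $S^7$. We deduce
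this from one cubic identity for the torsion by diagonalizing commuting
skew-symmetric endomorphisms of a single tangent space. Symmetric spaces,
holonomy theorems and the classification of vector cross products are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a complete, connected and simply connected Riemannian manifold
with Levi-Civita connection $\nabla^g$. Every $3$-form $T$ on $M^n$ is the
torsion of exactly one metric connection,
\[
\nabla_XY\ =\ \nabla^g_XY+\tfrac12\,T(X,Y),\qquad
\langle T(X,Y),Z\rangle\ =\ T(X,Y,Z).
\]
The question is for which manifolds such a connection can be flat.

\'E.~Cartan and J.\,A.~Schouten gave the answer in 1926 \cite{CS26a},
\cite{CS26b}. If $M^n$ is irreducible and $T\neq0$, then $M^n$ is a compact
simple Lie group with a biinvariant metric, or a round sphere of dimension seven.
Their argument is a tensor calculation. D'Atri and Nickerson \cite{DN68} met the
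problem again when studying orthonormal frames of Killing fields, and Wolf
\cite{Wolf72} gave a complete treatment, which extends to the reductive
pseudo-Riemannian case. Both works show that $M^n$ is a symmetric space and then
use the classification of these spaces.

Agricola and Friedrich \cite[Theorem 2.2]{AF10} found a proof without that
classification; see also Nagy \cite{Nagy13}. They show that the Riemannian
curvature is invariant under the Lie algebra generated by the $2$-forms
$X\hook T$. Outside the group case, this algebra is $\mathfrak{so}(n)$ by the
skew-torsion holonomy theorem. The curvature is then constant, and the
classification of vector cross products gives $n=7$. The holonomy theorem is the
deep step. Nagy \cite{Nagy13} derives it from the classification of Berger
algebras, while Olmos and Reggiani \cite{OR12} use Simons' holonomy systems and
submanifold geometry.

The purpose of this note is to replace all of these tools by linear algebra. We
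regard $T$ as a multiplication on the tangent space. The Ricci identity for the
connection with torsion $T/3$ is an algebraic relation for this multiplication,
formula (\ref{key}) below. Three substitutions of weight vectors into it show
that a weight on which the Jacobi identity fails is orthogonal to all weights
other than itself and its negative. Irreducibility then leaves a single pair of
non-zero weights, and both the curvature and the dimension can be read off.

Several ingredients are known. Formula (\ref{nablaT}), the parallelism of $T$
for the connection with torsion $T/3$, and the curvature formula (\ref{sec}) are
in \cite[Proposition 2.1]{AF10}. Corollary \ref{cor}(i) amounts to the constancy
of the curvature coefficients in a parallel frame \cite{CS26b}, \cite{DN68}.
Relation (\ref{key}) is one of Sagle's identities for Malcev algebras
\cite{Sagle61}. Weight space rules like those of Lemma \ref{weights} are standard
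in the classification of simple Malcev algebras by Sagle \cite{Sagle62},
\cite{Sagle65}, Loos \cite{Loos66} and Kuzmin \cite{Kuzmin68}, and Proposition
\ref{cross} is essentially its Euclidean case. What we add is the direct passage
from flatness to (\ref{key}) and the short way from there to the sphere. None of
the results just named is assumed; everything needed is proved below.

\section{The torsion form of a flat connection}

From now on $\nabla$ is flat. Every tangent vector then extends to a global
$\nabla$-parallel vector field, and $X,Y,Z,W$ will always denote such fields.
Juxtaposition stands for the anticommutative product given by the torsion:
\[
xy\ :=\ L_xy\ :=\ T(x,y).
\]
Each $L_x$ is skew-symmetric. We put
\[
J_{x,y}z\ :=\ (xy)z+(yz)x+(zx)y,\qquad\text{so that}\qquad
J_{x,y}\ =\ L_{xy}-[L_x,L_y],
\]
and $\sigma_T(x,y,z,w):=\langle J_{x,y}z,w\rangle$. For an endomorphism $A$ we
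write
\[
(A^*T)(u,v,w)\ :=\ T(Au,v,w)+T(u,Av,w)+T(u,v,Aw)\ =\
\cyc{u,v,w}\langle Au,vw\rangle ,
\]
where $\mathfrak S$ is the cyclic sum. The definitions give
\begin{equation}\label{sigma}
\sigma_T(x,u,v,w)\ =\ \cyc{u,v,w}\langle xu,vw\rangle\ =\ (L_x^*T)(u,v,w).
\end{equation}
Thus $\sigma_T$ is alternating in its first three and in its last three
arguments. It is the $4$-form denoted by the same symbol in \cite{AF10}.

\begin{prop}\label{identities}
The torsion of a flat metric connection with $T\in\Lambda^3(M^n)$ satisfies
\begin{align}
\nabla_xT\ &=\ -\tfrac13\,x\hook\sigma_T, \label{nablaT}\\
2\,\sigma_T(xy,u,v,w)\ &=\ \cyc{u,v,w}\sigma_T(x,y,u,vw), \label{key}\\
\langle\kr^g(x,y)y,x\rangle\ &=\ \tfrac14\,\|xy\|^2. \label{sec}
\end{align}
\end{prop}

\begin{proof}
Since $T$ is a $3$-form, a vector field $\xi$ is Killing if and only if the
endomorphism $\nabla\xi$ is skew-symmetric. Hence parallel fields are Killing,
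and so is $XY=-[X,Y]$. Therefore
$(\nabla_ZT)(X,Y,W)=\langle\nabla_Z(XY),W\rangle$ is skew-symmetric in $Z$ and
$W$, so $\nabla T$ is a $4$-form. In particular, $\nabla_X(YZ)$ is invariant
under cyclic permutations of $X,Y,Z$. The definition of torsion gives
$[X,YZ]=\nabla_X(YZ)+(YZ)X$, and the cyclic sum of the left-hand side vanishes by
the Jacobi identity for vector fields. Thus $3\,\nabla_X(YZ)=-J_{X,Y}Z$, which is
(\ref{nablaT}).

For $t\in\R$ consider the connection $D^t_x:=\nabla_x-tL_x$. We have
\[
D^t_XD^t_YZ\ =\ \tfrac t3\,J_{X,Y}Z+t^2L_XL_YZ,\qquad
D^t_{[X,Y]}Z\ =\ t\,L_{XY}Z,
\]
so its curvature is
\[
\kr^t(x,y)\ =\ \big(\tfrac{2t}3-t^2\big)J_{x,y}+(t^2-t)L_{xy}.
\]
For $t=1/2$ we get $\kr^g(x,y)=\frac1{12}J_{x,y}-\frac14L_{xy}$, and (\ref{sec})
follows. By (\ref{sigma}) and (\ref{nablaT}),
\begin{equation}\label{DT}
D^t_xT\ =\ \big(t-\tfrac13\big)L_x^*T .
\end{equation}
Hence $T$ is $D^{1/3}$-parallel, and so it is annihilated by
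$9\,\kr^{1/3}(x,y)=J_{x,y}-2L_{xy}$. The equation $2L_{xy}^*T=J_{x,y}^*T$ is
(\ref{key}).
\end{proof}

Recall that $M^n$ is irreducible if its tangent bundle has no proper non-zero
$\nabla^g$-parallel subbundle.

\begin{cor}\label{cor}
Let $p\in M^n$.
\begin{enumerate}
\item[(i)] For parallel fields $X,Y$, the length of $XY$ is constant.
\item[(ii)] If $x,y\in T_pM^n$ and $xy=0$, then $[L_x,L_y]=0$.
\item[(iii)] If $M^n$ is irreducible and $E\subset T_pM^n$ is a non-zero subspace
with $EE^\perp=0$, then $E=T_pM^n$.
\end{enumerate}
\end{cor}

\begin{proof}
With $u=x$ and $v=y$, identity (\ref{key}) becomes
$2\sigma_T(x,y,xy,w)=-\sigma_T(x,y,xy,w)$. Both sides therefore vanish, and
(\ref{nablaT}) gives $\langle\nabla_W(XY),XY\rangle=0$. This proves (i).

If $xy=0$, the parallel extensions satisfy $XY\equiv0$ by (i). Differentiating,
we obtain $J_{x,y}=0$, and (ii) follows.

For (iii), extend $E$ to a $\nabla$-parallel subbundle. By (i), the relation
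$T(E,E^\perp,\cdot)=0$ holds at every point. So each $L_x$ preserves $E$, and
$E$ is parallel for $\nabla^g=\nabla-\frac12L$.
\end{proof}

\section{The case of non-parallel torsion}

Suppose that $M^n$ is irreducible and that $\sigma_T\neq0$ at some point $p$. In
this section we work in the Euclidean space $V:=T_pM^n$.

Fix a unit vector $x$ with $x\hook\sigma_T\neq0$. Let $\ab\subset V$ be maximal
among the subspaces that contain $x$ and satisfy $\ab\ab=0$. By Corollary
\ref{cor}(ii), the skew-symmetric maps $L_h$, $h\in\ab$, commute. We extend all
tensors, including the scalar product, complex multilinearly and diagonalize:
\[
V^\C\ =\ \bigoplus_{\alpha\in\ab}V_\alpha,\qquad
V_\alpha\ :=\ \{v\in V^\C:\ hv=i\langle\alpha,h\rangle v\ \text{ for all }h\in\ab\}.
\]
We call $\alpha$ a weight if $V_\alpha\neq0$. Maximality of $\ab$ gives
$V_0=\ab^\C$. Moreover $\overline{V_\alpha}=V_{-\alpha}$, and
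$\langle V_\alpha,V_\beta\rangle=0$ unless $\alpha+\beta=0$. For $h\in\ab$,
$u\in V_\alpha$, $v\in V_\beta$ and $w\in V_\gamma$, formula (\ref{sigma}) reads
\begin{equation}\label{sum}
\sigma_T(h,u,v,w)\ =\ i\,\langle\alpha+\beta+\gamma,h\rangle\,T(u,v,w).
\end{equation}

\begin{lem}\label{weights}
Let $u\in V_\alpha$, $v\in V_\beta$ and $w\in V_\gamma$.
\begin{enumerate}
\item[(i)] Unless $\alpha=\beta=\gamma$, we have $\sigma_T(h,u,v,w)=0$ for all
$h\in\ab$.
\item[(ii)] If $y\in V_\delta$ and $\delta\notin\{0,\alpha,\beta,\gamma\}$, then
$\sigma_T(y,u,v,w)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Identity (\ref{key}), applied to the five vectors $h,u,h,v,w$, says
\[
2\,\sigma_T(hu,h,v,w)\ =\ \sigma_T(h,u,v,wh)+\sigma_T(h,u,w,hv),
\]
that is, $\langle2\alpha-\beta-\gamma,h\rangle\,\sigma_T(h,u,v,w)=0$. Both
factors are linear in $h$. If the second is not identically zero, then
$3\alpha=\alpha+\beta+\gamma$. By symmetry this sum also equals $3\beta$ and
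$3\gamma$, which proves (i).

Applied to $h,y,u,v,w$, the same identity says
\[
2i\,\langle\delta,h\rangle\,\sigma_T(y,u,v,w)\ =\ \cyc{u,v,w}\sigma_T(h,y,u,vw).
\]
In each term on the right the second and third arguments have different weights,
so the term vanishes by (i). Taking $h=\delta$ gives (ii).
\end{proof}

By (\ref{sum}) and part (i),
\begin{equation}\label{rule}
T(V_\alpha,V_\beta,V_\gamma)=0\quad\text{unless}\quad\alpha+\beta+\gamma=0
\quad\text{or}\quad\alpha=\beta=\gamma .
\end{equation}
Hence $V_\alpha V_\beta\subset V_{\alpha+\beta}$ whenever $\alpha\neq\beta$. In
particular $V_\alpha V_{-\alpha}\subset\ab^\C$, and the relation
$\langle uu',h\rangle=\langle hu,u'\rangle$ yields
\begin{equation}\label{coroot}
uu'\ =\ i\,\langle u,u'\rangle\,\alpha\qquad
\text{for } u\in V_\alpha,\ u'\in V_{-\alpha}.
\end{equation}
The next proposition is the main step.

\begin{prop}\label{rankone}
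There is a weight $\alpha\neq0$ such that $T$ does not vanish on $V_\alpha$ and
\[
\ab\ =\ \R x\ =\ \R\alpha,\qquad V^\C\ =\ \C\alpha\oplus V_\alpha\oplus V_{-\alpha}.
\]
\end{prop}

\begin{proof}
Since $x\hook\sigma_T\neq0$, Lemma \ref{weights}(i) and (\ref{sum}) provide a
weight $\alpha\neq0$ and vectors $u,v,w\in V_\alpha$ with $T(u,v,w)\neq0$.

Let $\beta\notin\{0,\pm\alpha\}$ be a weight, and choose $y\in V_\beta$ with
$\langle y,\bar y\rangle=1$. For any weight $\gamma$, at least one of
$\beta,-\beta$ occurs only once in the list $\beta,-\beta,\alpha,\gamma$. Lemma
\ref{weights}(ii) therefore gives $\sigma_T(y,\bar y,V_\alpha,\cdot)=0$. Now
$y\bar y=i\beta$ by (\ref{coroot}), so (\ref{key}) and (\ref{sum}) imply
\[
0\ =\ \cyc{u,v,w}\sigma_T(y,\bar y,u,vw)\ =\ 2i\,\sigma_T(\beta,u,v,w)\ =\
-6\,\langle\alpha,\beta\rangle\,T(u,v,w).
\]
Thus every weight other than $\pm\alpha$ is orthogonal to $\alpha$.

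Let $E\subset V$ be the real subspace with
$E^\C=\C\alpha\oplus V_\alpha\oplus V_{-\alpha}$. The complexification of
$E^\perp$ is spanned by $\ab\cap\alpha^\perp$ and by the $V_\beta$ with
$0\neq\beta\perp\alpha$. By the definition of the weight spaces, multiplication
by $\alpha$ annihilates all of these, and multiplication by $\ab\cap\alpha^\perp$
annihilates $V_{\pm\alpha}$. Finally
$V_{\pm\alpha}V_\beta\subset V_{\beta\pm\alpha}=0$, because $\beta\pm\alpha$ is
neither orthogonal nor parallel to $\alpha$. Hence $EE^\perp=0$, and $E=V$ by
Corollary \ref{cor}(iii).
\end{proof}

\begin{prop}\label{cross}
We have $n=7$, and there is a constant $\kappa>0$ such that
\begin{equation}\label{norm}
\|yz\|^2\ =\ \kappa\,\big(\|y\|^2\|z\|^2-\langle y,z\rangle^2\big)
\qquad\text{for all }y,z\in V.
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{rankone}, $-L_x^2$ acts on $x^\perp$ as the scalar
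$\|\alpha\|^2$. The unit vector $x$ was arbitrary outside the proper subspace
$\{y: y\hook\sigma_T=0\}$. By continuity, $-L_y^2$ acts on $y^\perp$ as a scalar
$\kappa(y)$ for every unit vector $y$. For orthonormal $y,z$ we have
$\kappa(y)=\|yz\|^2=\kappa(z)$. Since $\sigma_T\ne0$ forces $n\geq4$, any two unit
vectors have a common unit normal. So $\kappa$ is the constant $\|\alpha\|^2$,
and (\ref{norm}) holds.

Polarizing (\ref{norm}) in both variables, we get
\[
\langle uv,u'v'\rangle+\langle uv',u'v\rangle\ =\ \kappa\,\big(
2\langle u,u'\rangle\langle v,v'\rangle-\langle u,v\rangle\langle u',v'\rangle
-\langle u,v'\rangle\langle v,u'\rangle\big).
\]
Let $u,v\in V_\alpha$ and $u',v'\in V_{-\alpha}$. Then $\langle u,v\rangle=0$,
and $\langle uv',u'v\rangle=\kappa\langle u,v'\rangle\langle v,u'\rangle$ by
(\ref{coroot}). Hence
\[
\langle uv,u'v'\rangle\ =\ 2\kappa\,\big(\langle u,u'\rangle\langle v,v'\rangle
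-\langle u,v'\rangle\langle v,u'\rangle\big).
\]
Choose a basis $e_1,\dots,e_m$ of $V_\alpha$ that is orthonormal for the
Hermitian product $\langle u,\bar v\rangle$. By the last formula, the vectors
$e_je_k$ with $j<k$ are non-zero and mutually orthogonal for this product. They
lie in $V_{-\alpha}$, since
$T(V_\alpha,V_\alpha,V_0\oplus V_{-\alpha})=0$ by (\ref{rule}). Therefore
$m(m-1)/2\leq m$, that is, $m\leq3$. On the other hand, $V_\alpha$ carries a
non-zero $3$-form, so $m\geq3$. We conclude that $n=2m+1=7$.
\end{proof}

\section{The classification}

\begin{thm}[{Cartan--Schouten \cite{CS26b}; see \cite[Theorem 2.2]{AF10}}]\label{main}
Let $\nabla$ be a flat metric connection with skew-symmetric torsion $T\neq0$ on
a complete, simply connected, irreducible Riemannian manifold $(M^n,g)$.
\begin{enumerate}
\item[(i)] If $\sigma_T\equiv0$, then $M^n$ is isometric to a compact simple Lie
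group with a biinvariant metric.
\item[(ii)] If $\sigma_T\not\equiv0$, then $M^n$ is isometric to a round sphere
$S^7$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) This is the classical argument. By (\ref{nablaT}), $[X,Y]=-XY$ is parallel.
So the parallel fields form an $n$-dimensional, non-abelian Lie algebra $\g$ with
an invariant scalar product. An ideal of $\g$ commutes with its orthogonal
complement, so $\g$ is simple by Corollary \ref{cor}(iii). Its Killing form is
negative definite, and by Weyl's theorem the simply connected group $G$ with Lie
algebra $\g$ is compact. The scalar product of $\g$ defines a biinvariant metric
on $G$.

The fields in $\g$ have constant length and are therefore complete. A
finite-dimensional Lie algebra of complete vector fields integrates to a right
action of the corresponding simply connected group \cite{Palais57}. An orbit map
$G\to M^n$ of this action takes each left-invariant field to the corresponding
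parallel field, so it is a local isometry. As $G$ is complete, it is a covering.
As $M^n$ is simply connected, it is an isometry.

(ii) By Proposition \ref{cross}, $n=7$ and (\ref{norm}) holds at one point. By
Corollary \ref{cor}(i) it holds everywhere, with the same $\kappa$. Formula
(\ref{sec}) shows that the sectional curvature is the constant $\kappa/4>0$.
Being complete and simply connected, $M^7$ is the sphere of radius
$2/\sqrt\kappa$.
\end{proof}

Both cases occur; flat connections on $S^7$ are written down in
\cite[Section 4]{AF10}. The reducible case follows from the splitting argument of
\cite{CS26b} and \cite[Proposition 2.2]{AF10}, which we include for completeness.

\begin{cor}
A complete, simply connected Riemannian manifold carrying a flat metric
connection with skew-symmetric torsion is a product of a Euclidean space, compact
simple Lie groups and round $7$-spheres. The connection is the product of flat
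connections on the factors.
\end{cor}

\begin{proof}
Let $\R^k\times M_1\times\dots\times M_r$ be the de Rham decomposition. By
(\ref{sec}), $xy=0$ if $x$ is tangent to $\R^k$, or if $x$ and $y$ are tangent to
different factors. Thus $T=T_1+\dots+T_r$, where $T_j$ takes values in
$\Lambda^3T^*M_j$. Formula (\ref{DT}) with $t=1/2$ gives
$\nabla^g_xT_j=\frac16L_x^*T_j$, which vanishes for $x\perp TM_j$. So $T_j$ is the
pull-back of a form on $M_j$. Hence $\nabla$ is a product connection, and its
factors are flat. Since the metric of $M_j$ is not flat, $T_j\neq0$, and Theorem
\ref{main} applies to $M_j$.
\end{proof}

\end{document}
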